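\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quantitative Talenti comparison]{A sharp quantitative Talenti comparison theorem and applications on Riemannian manifolds with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Talenti's comparison theorem with a pointwise remainder on complete $n$-manifolds with nonnegative Ricci curvature and Euclidean volume growth. The remainder is proportional to the $n$-th power of the asymmetry of the domain, with a constant depending only on $n$. We also obtain quantitative isoperimetric, Faber--Krahn and Saint-Venant inequalities on these manifolds. In all four inequalities the exponent $n$ is optimal.
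\end{abstract}

\maketitle

\section{Introduction}

Let $u$ solve $-\Delta u=f\ge0$ in a bounded domain $\Omega\subset\R^n$, and let $v$ solve $-\Delta v=f^\sharp$ in the centered ball $\Omega^\sharp$ of the same volume, both with zero boundary values. Here $\sharp$ denotes Schwarz rearrangement. A theorem of Talenti \cite{Ta} from 1976 states that
\[
u^\sharp\le v\qquad\text{in }\Omega^\sharp .
\]
In 1986, Alvino, Lions and Trombetti \cite{ALT} showed that equality forces $\Omega$ to be a ball. In 2023, Amato et al.\ \cite{ABMP} bounded $\|v-u^\sharp\|_\infty$ from below by the cube of the Fraenkel asymmetry of $\Omega$. Recently, Acampora, Lamboley and Mazari-Fouquer \cite{ALM} reached the optimal exponent $2$ for the differences $\|v\|_p-\|u\|_p$. Comparison theorems in curved spaces can be found in \cite{CLM,MV,CL,Wu,GP}.

Our purpose is to find the sharp quantitative form of the comparison under nonnegative Ricci curvature. Throughout the paper, $(M,g)$ is a complete, connected, noncompact Riemannian manifold of dimension $n\ge2$ with
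\begin{equation}\label{hyp}
\operatorname{Ric}_g\ge0,\qquad \theta:=\operatorname{AVR}(g)=\lim_{r\to\infty}\frac{|B_x(r)|}{\omega_nr^n}>0,
\end{equation}
where $B_x(r)$ is the open geodesic ball and $\omega_n$ is the volume of the unit ball of $\R^n$. For a bounded set $E\subset M$ of positive volume, define $R_E$ by $\theta\omega_nR_E^n=|E|$, and let $E^\sharp\subset\R^n$ be the centered open ball of radius $R_E$. Given a bounded open set $\Omega\subset M$ and $0\le f\in L^2(\Omega)$, $f\not\equiv0$, we consider the weak solutions of
\begin{equation}\label{poisson}
\begin{cases}-\Delta_gu=f&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega,\end{cases}
\qquad\qquad
\begin{cases}-\Delta v=f^\sharp&\text{in }\Omega^\sharp,\\ v=0&\text{on }\partial\Omega^\sharp.\end{cases}
\end{equation}
Using Brendle's isoperimetric inequality \cite{Br}, Chen and Li \cite{CL} proved that $u^\sharp\le v$, and that $u^\sharp\equiv v$ can occur only for a ball in $\R^n$. Wu \cite{Wu} extended the comparison to the $p$-Laplacian on $\operatorname{RCD}(0,N)$ spaces. When $\Omega$ is a metric ball and $f$ obeys a Sobolev bound, Wu also showed by compactness, and hence without a rate, that near equality forces the space to be close to a cone.

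We measure the distance from the equality case by the asymmetry
\[
\A(E)=\inf_{x\in M}\frac{|E\triangle B_x(R_E)|}{|B_x(R_E)|}.
\]
The Bishop--Gromov theorem gives $|B_x(R_E)|\ge|E|$, so $\A(E)\le2$. In $\R^n$ this is the Fraenkel asymmetry. Our main result is the following.

\begin{thm}\label{thm:main}
There is $c_n>0$, depending only on $n$, with the following property. Let $(M,g)$ satisfy \eqref{hyp}, let $\Omega\subset M$ be a bounded open set, and let $u,v$ solve \eqref{poisson}. Put $R=R_\Omega$ and $\bar f=|\Omega|^{-1}\int_\Omega f$. Then
\begin{equation}\label{main}
u^\sharp(x)+c_n\,\bar f\,\A(\Omega)^n\,\bigl(R^2-|x|^2\bigr)\le v(x)\qquad\text{for all }x\in\Omega^\sharp .
\end{equation}
In particular, if $u^\sharp(x)=v(x)<\infty$ at a single point $x\in\Omega^\sharp$, then $(M,g)$ is isometric to $\R^n$ and $\Omega$ is a ball up to a null set. When $M=\R^n$, inequality \eqref{main} holds with $\A(\Omega)^2$ in place of $\A(\Omega)^n$.
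\end{thm}

\begin{rem}\label{rem:asym}
The quantity $\A$ controls both the domain and the manifold. Suppose that $|\Omega\triangle B_x(R)|\le\varepsilon|B_x(R)|$ with $\varepsilon\le\frac12$. Then $|B_x(R)|\le(1+2\varepsilon)|\Omega|$, so $M$ is almost a volume cone at all larger scales:
\[
1\le\frac{|B_x(r)|}{\theta\omega_nr^n}\le1+2\varepsilon\qquad\text{for all }r\ge R.
\]
Moreover, the concentric ball $B$ with $|B|=|\Omega|$ satisfies $|\Omega\triangle B|\le4\varepsilon|\Omega|$. Thus the usual Fraenkel asymmetry, defined with geodesic balls of volume $|\Omega|$, is always at most $4\A(\Omega)$.
\end{rem}

\begin{rem}
No constant in Theorem \ref{thm:main} is obtained by compactness. In $\R^n$ the theorem gives a pointwise form, with a computable constant, of the estimate for the domain in \cite{ALM}. The papers \cite{ABMP,ALM} also estimate the asymmetry of $f$, which we do not consider.
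\end{rem}

The first application concerns the first Dirichlet eigenvalue $\lambda_1$. The value of $c_n>0$ may differ from one statement to another.

\begin{cor}\label{cor:FK}
Let $(M,g)$ satisfy \eqref{hyp} and let $\Omega\subset M$ be a bounded open set. Then
\begin{equation}\label{FK}
\lambda_1(\Omega)\ge\bigl(1+c_n\A(\Omega)^n\bigr)\lambda_1(\Omega^\sharp).
\end{equation}
\end{cor}

For the second application, let $u_0=1$ and let $u_k\in H_0^1(\Omega)$ solve $-\Delta_gu_k=ku_{k-1}$. The numbers $T_k(\Omega)=\int_\Omega u_k$ and $J_k(\Omega)=\sup_\Omega u_k$ form the $L^1$- and $L^\infty$-moment spectra, and $T=T_1$ is the torsional rigidity.

\begin{cor}\label{cor:mom}
Under the assumptions of Corollary \ref{cor:FK}, for every $k\ge1$,
\begin{equation}\label{mom}
T_k(\Omega)\le\bigl(1-c_n\A(\Omega)^n\bigr)\theta\,T_k(\Omega^\sharp),\qquad
J_k(\Omega)\le\bigl(1-c_n\A(\Omega)^n\bigr)J_k(\Omega^\sharp).
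\end{equation}
\end{cor}

\begin{rem}
Without the remainders these inequalities appear in \cite{CL}; see also \cite{BK} for \eqref{FK}. In $\R^n$, the Faber--Krahn and Saint-Venant inequalities with exponent $2$ are due to Brasco, De Philippis and Velichkov \cite{BDV}. Computable constants were obtained by Guerra, Machado and Ramos \cite{GMR}.
\end{rem}

Theorem \ref{thm:main} rests on a quantitative isoperimetric inequality, which is our second aim. In $\R^n$ the sharp result, with exponent $2$, was proved by Fusco, Maggi and Pratelli \cite{FMP} in 2008, and with an explicit constant in \cite{FiMP}. In 2019, Cavalletti, Maggi and Mondino \cite{CMM} proved a quantitative L\'evy--Gromov inequality under a positive lower Ricci bound. Under \eqref{hyp}, the sharp inequality and its equality cases are known \cite{Br,BK,APPS,CM}, but we are not aware of an earlier estimate of the asymmetry by a power of the deficit.

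\begin{thm}\label{thm:iso}
Let $(M,g)$ satisfy \eqref{hyp}. Every bounded set $E\subset M$ of finite perimeter and positive volume satisfies
\begin{equation}\label{qiso}
\Per(E)\ge n(\theta\omega_n)^{\frac1n}|E|^{\frac{n-1}n}\bigl(1+c_n\A(E)^n\bigr).
\end{equation}
\end{thm}

For $n\ge3$ the Euclidean exponent $2$ fails on manifolds, even if the constant may depend on $(M,g)$ and balls of every radius are allowed in the asymmetry.

\begin{thm}\label{thm:sharp}
For every $n\ge2$ and $\theta\in(0,1)$ there are a complete $n$-manifold with nonnegative sectional curvature and $\operatorname{AVR}=\theta$, constants $c,C>0$, and smooth bounded domains $\Omega_S$, defined for all large $S$, such that:
\begin{enumerate}
\item[(i)] $|\Omega_S\triangle B|\ge cS^{-1}|\Omega_S|$ for every geodesic ball $B$;
\item[(ii)] the ratios $\Per(\Omega_S)/(\theta\Per(\Omega_S^\sharp))$, $\lambda_1(\Omega_S)/\lambda_1(\Omega_S^\sharp)$ and $\theta T(\Omega_S^\sharp)/T(\Omega_S)$ are at most $1+CS^{-n}$;
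\item[(iii)] for $f\equiv1$, $R=R_{\Omega_S}$ and $|x|=\sigma R$ with $0<\sigma<1$, one has $v(x)-u^\sharp(x)\le C\sigma^{-n}R^2S^{-n}$.
\end{enumerate}
Hence the exponent $n$ cannot be lowered in \eqref{main}, at any fixed ratio $|x|/R\in(0,1)$. Nor can it be lowered in \eqref{FK}, in \eqref{qiso}, or in the bound for $T_1$ in \eqref{mom}.
\end{thm}

We make no claim of optimality at $x=0$ or for $J_k$.

To prove Theorem \ref{thm:iso} we use Klartag's needle decomposition \cite{Kl}. Its use for stability goes back to \cite{CMM}, and transporting $E$ to a very large set is the approach of Cavalletti and Manini \cite{CM}. The main new step is to apply the isoperimetric inequality a second time, to the part of $E$ below a level of the transport potential. Strict concavity of the isoperimetric profile then forces the needles to leave $E$ at nearly the same level.

The usual passage from a level set of $u$ to $\Omega$, due to Hansen and Nadirashvili \cite{HN}, loses one power of the asymmetry. It was shown in \cite{GMR}, for the Euclidean torsion function, that this loss can be avoided by also using the oscillation of $|\nabla u|$. We use the same information in a different way, through a one-sided estimate along radial geodesics which needs no control of the normals to the level sets.

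Section \ref{sec:pre} collects the tools. Section \ref{sec:main} derives Theorem \ref{thm:main} from Theorem \ref{thm:iso}, and Section \ref{sec:cor} contains the two applications. Theorem \ref{thm:iso} is proved in Section \ref{sec:iso}, which depends only on Section \ref{sec:pre}. The examples are constructed in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:pre}

We write $\beta=1-\frac1n$, $m=\operatorname{vol}_g/(\theta\omega_n)$ and $P=\Per/(\theta\omega_n)$, and we denote by $P(E;\cdot)$ the corresponding perimeter measure. Thus $m(E)=R_E^n$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$. All the inequalities to be proved are invariant under rescaling of $g$.

\subsection{Isoperimetric inequalities}
By Bishop--Gromov, $m(B_x(r))/r^n$ is nonincreasing in $r$, with limit $1$. If $m(E)=1$, then $m(E\setminus B_x(1))\le m(B_x(1)\setminus E)$, and therefore
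\begin{equation}\label{oneside}
\A(E)\le2\,m(B_x(1)\setminus E)\qquad\text{for every }x\in M.
\end{equation}
Let $E$ be a bounded set of finite perimeter. The sharp isoperimetric inequality \cite{Br,BK} reads
\begin{equation}\label{iso}
P(E)\ge n\,m(E)^\beta .
\end{equation}
Buser's $L^1$-Poincar\'e inequality (\cite{Bu}, \cite[Section 5.6]{SC}) gives
\begin{equation}\label{rel}
\min\{m(B_x(r)\cap E),\,m(B_x(r)\setminus E)\}\le Cr\,P(E;B_x(2r)).
\end{equation}
We also use the standard strict approximation of $BV$ functions (see \cite{MPPP}). There are smooth $\chi_k:M\to[0,1]$ with $\chi_k\to\one_E$ a.e.\ and
\begin{equation}\label{approx}
\int\zeta|\nabla\chi_k|\,dm\to\int\zeta\,dP(E;\cdot)\qquad\text{for all bounded continuous }\zeta .
\end{equation}

\subsection{Two estimates along radial geodesics}
In polar coordinates about $x\in M$, write $dm=j(r,\xi)r^{n-1}dr\,d\xi$, with $j=0$ from the cut distance on. Since $\operatorname{Ric}_g\ge0$, the function $j$ is nonincreasing in $r$.

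\begin{lem}\label{lem:grow}
If $E$ is a bounded set of finite perimeter, then
\[
m(B_x(1)\setminus E)\le4^nm(B_x(\tfrac14)\setminus E)+4^n\int_0^1P(E;B_x(s))\,ds .
\]
\end{lem}

\begin{proof}
For smooth $\chi\ge0$ and $0<r<1$, the monotonicity of $j$ gives
\[
(\chi j)(r,\xi)\le(\chi j)(r/4,\xi)+\int_{1/4}^1(|\nabla\chi|j)(sr,\xi)\,ds .
\]
Integrating against $r^{n-1}dr\,d\xi$ and using $s^{-n}\le4^n$, we get
\[
\int_{B_x(1)}\chi\,dm\le4^n\int_{B_x(1/4)}\chi\,dm+4^n\int(1-d(x,\cdot))_+|\nabla\chi|\,dm .
\]
Take $\chi=1-\chi_k$ and use \eqref{approx}.
\end{proof}

\begin{lem}\label{lem:ray}
Let $\rho\in H^1_{\rm loc}(M)$, $k=(|\nabla\rho|-1)_+$ and $\frac12\le s<1$. Then
\[
m\bigl(B_x(1)\cap\{\rho\ge1\}\bigr)\le4^nm\bigl(B_x(s)\cap\{\rho\ge s\}\bigr)+4^n\int_{B_x(1)}k\,dm .
\]
\end{lem}

\begin{proof}
Put $Z=B_x(s)\cap\{\rho\ge s\}$. The part of $\{\rho\ge1\}$ in $B_x(s)$ lies in $Z$, so it remains to consider radii in $[s,1)$. For a.e.\ $\xi$, a representative of $\rho(\cdot,\xi)$ is locally absolutely continuous between $0$ and the cut distance, with $\partial_r\rho\le1+k$. Fix such a $\xi$. Suppose that $\rho(r,\xi)\ge1$ for some $r\in[s,1)$ below the cut distance, and let $\sigma$ be the least such $r$. Let $\tau$ be the least number in $[\frac14,s]$ such that $\rho(\cdot,\xi)\ge s$ on $(\tau,s)$.

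If $\tau>\frac14$, then $\rho(\tau,\xi)\le s$, and so $1-s\le\sigma-\tau+\int_\tau^\sigma k\,dr$. If $\tau=\frac14$, then $1-\sigma\le\frac12\le2(s-\tau)$. In both cases
\[
1-\sigma\le\int_{1/4}^\sigma(2\cdot\one_Z+k)\,dr .
\]
By the monotonicity of $j$,
\[
\int_\sigma^1j\,r^{n-1}dr\le(1-\sigma)j(\sigma,\xi)\le4^{n-1}\int_{1/4}^\sigma(2\cdot\one_Z+k)\,j\,r^{n-1}dr .
\]
Integration in $\xi$ finishes the proof, because $1+2\cdot4^{n-1}\le4^n$.
\end{proof}

\subsection{Needle decomposition}
We need the following part of \cite[Theorems 1.4 and 1.5]{Kl}.

\begin{thm}[Klartag]\label{thm:Kl}
Let $\Psi$ be a bounded measurable function on $M$ with bounded support and $\int\Psi\,dm=0$. Then $\int\varphi\Psi\,dm$ has a maximizer among $1$-Lipschitz functions $\varphi$. For any maximizer there are a measure space $(Q,\nu)$ and measures $m_q$ on $M$, $q\in Q$, with the following properties.
\begin{enumerate}
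\item[(a)] For measurable $Y\subset M$, the function $q\mapsto m_q(Y)$ is measurable and $\int m_q(Y)\,d\nu\le m(Y)$. Equality holds if $Y\subset\{\Psi\ne0\}$.
\item[(b)] For a.e.\ $q$, the measure $m_q$ is the image of $h_q(t)\,dt$ under a unit speed minimizing geodesic $\gamma_q:(a_q,b_q)\to M$ with $\varphi(\gamma_q(t))=t$. The function $h_q$ is smooth and positive, and $h_q^{1/(n-1)}$ is concave.
\item[(c)] For a.e.\ $q$, $\int\Psi\,dm_q=0$.
\end{enumerate}
\end{thm}

\subsection{Schwarz rearrangement}
For $w\ge0$ on $\Omega$, set
\[
w^*(s)=\inf\{t\ge0:m(\{w>t\})\le s\},\qquad w^\sharp(x)=w^*(|x|^n).
\]
Then $|\{w>t\}|=\theta|\{w^\sharp>t\}|$, so this is the rearrangement used in \cite{CL}. We regard radial functions as functions of $r=|x|$.

Let $u,v$ solve \eqref{poisson}, extend $u\ge0$ by zero, and normalize $R_\Omega=1$ and $\bar f=1$. Put $\mu(t)=m(\{u>t\})$ and $F(s)=\int_0^sf^*$. The Hardy--Littlewood inequality gives $\int_Yf\,dm\le F(m(Y))$ for $Y\subset\Omega$. Since $F$ is concave and nondecreasing with $F(1)=1$, we have $s\le F(s)\le1$. Solving the radial equation, we find $v(1)=0$ and
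\begin{equation}\label{vprime}
-v'(r)=\frac{F(r^n)}{nr^{n-1}},\qquad\text{so that}\quad\frac1{2n}\le-v'\le\frac{2^{n-1}}n\quad\text{on }[\tfrac12,1].
\end{equation}
The next lemma is contained in Talenti's argument \cite{Ta}. We include the proof because $\Omega$ and $f$ are not assumed to be regular.

\begin{lem}\label{lem:mono}
The function $t\mapsto v(\mu(t)^{1/n})-t$ is nonnegative and nondecreasing on $[0,\esssup u)$. The function $v-u^\sharp$ is nonnegative and nonincreasing on $(0,1]$.
\end{lem}

\begin{proof}
Testing the equation with $\min\{(u-t)_+,s\}$ gives $\int_{\{t<u\le t+s\}}|\nabla u|^2dm\le sF(\mu(t))$. By \eqref{iso}, the coarea formula and the Cauchy--Schwarz inequality,
\[
\bigl(sn\mu(t+s)^\beta\bigr)^2\le sF(\mu(t))\bigl(\mu(t)-\mu(t+s)\bigr).
\]
Hence $n^2\mu^{2\beta}\le-\mu'F(\mu)$ a.e. By \eqref{vprime}, the nonnegative nondecreasing function $v(\mu(t)^{1/n})$ has derivative at least $1$ a.e. This proves the first assertion.

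Let $0<r<r'\le1$ and $t'=u^\sharp(r')$. If $t'<t<u^\sharp(r)$, then $\mu(t)>r^n$ and $\mu(t')\le(r')^n$, so $v(r)-t\ge v(r')-t'$. Letting $t\uparrow u^\sharp(r)$ gives $(v-u^\sharp)(r)\ge(v-u^\sharp)(r')$. This is also clear if $u^\sharp(r)=t'$. Finally, $v(1)=u^\sharp(1)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We show that a quantitative isoperimetric inequality passes to the Poisson equation with the same exponent.

\begin{prop}\label{prop:transfer}
Let $(M,g)$ satisfy \eqref{hyp}, and let $p\ge2$ and $\kappa>0$. Suppose that
\begin{equation}\label{assume}
P(E)\ge n\,m(E)^\beta\bigl(1+\kappa\A(E)^p\bigr)
\end{equation}
for all bounded sets $E$ of finite perimeter and positive volume. Then the solutions of \eqref{poisson} satisfy $u^\sharp(x)+c\bar f\A(\Omega)^p(R_\Omega^2-|x|^2)\le v(x)$ in $\Omega^\sharp$, with $c=c(n,p,\kappa)>0$.
\end{prop}

\begin{proof}
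In this proof constants depend on $n,p,\kappa$. Normalize $R_\Omega=\bar f=1$. Fix $r_0\in[\frac12,1)$, put $\ell=1-r_0$ and $t_*=u^\sharp(r_0)$, and let $\eta>0$ be any number with
\[
v(r_0)-t_*\le\eta\ell .
\]
It suffices to show that $\A(\Omega)\le C\eta^{1/p}$. This gives the result for $|x|\ge\frac12$. Lemma \ref{lem:mono} then extends it to $0<|x|<\frac12$, and $x=0$ follows by a limit. Since $\A\le2$, we may assume that $\eta$ is small.

Define $r_1\ge r_0$ by $v(r_1)=t_*$. By \eqref{vprime}, $r_1-r_0\le2n\eta\ell\le\ell/2$. Set
\[
\rho=v^{-1}(\min\{u,t_*\}),\qquad\Sigma=\{0<u<t_*\}.
\]
Then $\rho\in H^1_{\rm loc}(M)$ takes values in $[r_1,1]$, it equals $1$ outside $\Omega$, and $\nabla\rho=0$ a.e.\ outside $\Sigma$. Since $\mu(t)>r_0^n$ for $t<t_*$, we have
\begin{equation}\label{layer}
m(\Sigma)\le1-r_0^n\le1-r_1^n+C\eta\ell .
\end{equation}
For $r_1<r<1$ let $E_r=\{\rho<r\}=\{u>v(r)\}$ and $R_r=m(E_r)^{1/n}>r_0$. The first assertion of Lemma \ref{lem:mono} gives $0\le v(R_r)-v(r)\le v(r_0)-t_*$, whence
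\begin{equation}\label{radii}
0\le r-R_r\le2n\eta\ell .
\end{equation}

Test the equation with $\Phi(u)$, where $\Phi(t)=\int_0^{\min\{t,t_*\}}|(v^{-1})'|^2$. By \eqref{vprime} and \eqref{radii},
\begin{equation}\label{energy}
\begin{aligned}
\int_\Sigma|\nabla\rho|^2dm=\int_\Omega f\,\Phi(u)\,dm
&=\int_{r_1}^1\frac1{|v'(r)|}\Bigl(\int_{E_r}f\,dm\Bigr)dr\\
&\le\int_{r_1}^1\frac{F(r^n)}{|v'(r)|}\,dr=1-r_1^n .
\end{aligned}
\end{equation}
The coarea formula gives $\int_\Sigma|\nabla\rho|\,dm=\int_{r_1}^1P(E_r)\,dr$, and \eqref{radii} gives $\int_{r_1}^1nR_r^{n-1}dr\ge1-r_1^n-C\eta\ell$. Expanding the square and using \eqref{layer} and \eqref{energy}, we obtain
\begin{equation}\label{two}
\int_\Sigma(|\nabla\rho|-1)^2dm+2\int_{r_1}^1\bigl(P(E_r)-nR_r^{n-1}\bigr)dr\le C\eta\ell .
\end{equation}
Both integrands are nonnegative. In particular,
\begin{equation}\label{slope}
\int_M(|\nabla\rho|-1)_+\,dm\le C\eta^{1/2}.
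\end{equation}

Since $1-r_1\ge\ell/2$, inequality \eqref{two} also provides $s\in(r_1,1)$ with $P(E_s)-nR_s^{n-1}\le C\eta$. As $R_s\ge\frac12$, by \eqref{assume} there is a ball $B=B_{x_0}(R_s)$ with
\[
m(E_s\triangle B)\le C\eta^{1/p}m(B).
\]
For small $\eta$ this forces $m(B)\le2$. Bishop--Gromov and \eqref{radii} then give $m(B_{x_0}(s)\setminus B)\le C\eta$. Hence
\[
m\bigl(B_{x_0}(s)\cap\{\rho\ge s\}\bigr)\le C\eta^{1/p}.
\]
Lemma \ref{lem:ray}, \eqref{slope} and $p\ge2$ now yield $m(B_{x_0}(1)\setminus\Omega)\le C\eta^{1/p}$. We conclude by \eqref{oneside}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:iso}, \eqref{assume} holds with $p=n$ and $\kappa=\kappa(n)$. In $\R^n$ it holds with $p=2$ by \cite{FMP,FiMP}. Both inequalities therefore follow from Proposition \ref{prop:transfer}.

Suppose that $u^\sharp(x)=v(x)<\infty$ for some $x\in\Omega^\sharp$. Then $\A(\Omega)=0$. A minimizing sequence of centers is bounded, so $|\Omega\triangle B_{x_0}(R)|=0$ for some $x_0$. Thus $|B_{x_0}(r)|=\theta\omega_nr^n$ for $r=R$, and hence for all $r\ge R$. By the equality case of the Bishop--Gromov theorem, $(M,g)$ is isometric to $\R^n$.
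\end{proof}

\section{Faber--Krahn inequality and moment spectra}\label{sec:cor}

The derivation of the Faber--Krahn inequality from Talenti's theorem goes back to Kesavan \cite{Ke}. The induction for the moments is the one used in \cite{CL}.

\begin{proof}[Proof of Corollary \ref{cor:FK}]
Normalize $R=1$, and write $\lambda=\lambda_1(\Omega)$ and $\lambda^\sharp=\lambda_1(\Omega^\sharp)$. Let $u\ge0$ be a first eigenfunction of $\Omega$, and let $\phi$ be the first eigenfunction of the unit ball with $\max\phi=1$. Apply \eqref{main} with $f=\lambda u$, so that
\[
\bar f=\frac\lambda{\omega_n}\int_{\Omega^\sharp}u^\sharp\ge\frac\lambda{\omega_n}\int_{\Omega^\sharp}u^\sharp\phi .
\]
Multiplying \eqref{main} by $\phi$ and integrating, we get
\[
\bigl(1+c\lambda\A(\Omega)^n\bigr)\int_{\Omega^\sharp}u^\sharp\phi\le\int_{\Omega^\sharp}v\phi=\frac{\lambda}{\lambda^\sharp}\int_{\Omega^\sharp}u^\sharp\phi .
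\]
Thus $\lambda\ge\lambda^\sharp$, and then $\lambda/\lambda^\sharp\ge1+c\lambda^\sharp\A(\Omega)^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mom}]
Let $v_k$ be the functions associated with $\Omega^\sharp$ in the same way as the $u_k$ are with $\Omega$. Since $v_1=(R^2-|x|^2)/(2n)$, inequality \eqref{main} with $f\equiv1$ says that $u_1^\sharp\le(1-\varepsilon)v_1$, where $\varepsilon=2nc_n\A(\Omega)^n$. Suppose that $u_{k-1}^\sharp\le(1-\varepsilon)v_{k-1}$, and let $w\in H^1_0(\Omega^\sharp)$ solve $-\Delta w=ku_{k-1}^\sharp$. Theorem \ref{thm:main} and the maximum principle give $u_k^\sharp\le w\le(1-\varepsilon)v_k$. So this bound holds for all $k$. Taking integrals and suprema gives \eqref{mom}.
\end{proof}

\section{Proof of the quantitative isoperimetric inequality}\label{sec:iso}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Take $E$ Borel and rescale so that $m(E)=1$. Let $\delta>0$ be any number with $P(E)\le n(1+\delta)$. We must prove that $\A(E)\le C\delta^{1/n}$, and we may assume that $\delta$ is smaller than a dimensional constant.

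\medskip\noindent\emph{Step 1. Choice of the needles.}
Let $E\subset B_o(D)$ with $D\ge1$. For $L>3D$ put $N=B_o(L^2)\setminus B_o(L)$, and note that $m(N)^{1/n}/L^2\to1$ as $L\to\infty$. Apply Theorem \ref{thm:Kl} to $\Psi=\one_N/m(N)-\one_E$, with a maximizer satisfying $\varphi(o)=0$. The function $\max\{\varphi,-D\}$ equals $\varphi$ on $E$ and is at least $\varphi$ on $N$, so it is also a maximizer. We may therefore assume that $\varphi\ge-D$.

Discard the needles with $m_q(E)=0$, divide $m_q$ by $m_q(E)$, and multiply $\nu$ by $m_q(E)$. Now $\nu$ is a probability measure and
\[
m_q(E)=1,\qquad m_q(N)=m(N),\qquad\int m_q(Y)\,d\nu\le m(Y),
\]
with equality for $Y\subset E$. Define
\[
H_q(t)=m_q(\{\varphi<t\}),\qquad V_q(t)=m_q(E\cap\{\varphi<t\}),\qquad e_q=\min\{t:V_q(t)=1\}.
\]
Thus $e_q$ is the last time, up to null sets, at which $\gamma_q$ is in $E$, and $H_q(e_q)\ge1$. The functions $H_q(t)$ and $V_q(t)$ are measurable in $q$ and continuous in $t$, which gives the measurability of all quantities used below. We often omit the index $q$.

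We have $|\varphi|<D$ on $E$ and $\varphi<L^2$ on $N$, and each needle meets both sets. Therefore
\[
-D\le a<e\le D,\qquad b>L-2D>D,\qquad H(L^2)\ge m(N).
\]
Define a positive function $I$ by $h(t)=nI(H(t))^\beta$ for $a<t<b$. Differentiating, we find
\[
I'(H(t))=n^{1-1/\beta}\bigl(h^{1/(n-1)}\bigr)'(t),\qquad\bigl(H^{1/n}\bigr)'=\bigl(I(H)/H\bigr)^\beta .
\]
Hence $I$ is concave, $I(y)/y$ is nonincreasing, and $H^{1/n}$ is concave on $(a,b)$. For large $L$, the concavity of $H^{1/n}$ and of $h^{1/(n-1)}$ gives
\begin{align*}
\bigl(I(y)/y\bigr)^\beta&\ge\frac{m(N)^{1/n}-2}{L^2+D}&&\text{for }0<y\le2,\\
h(t)&\ge\Bigl(\frac{L-3D}{L-D}\Bigr)^{n-1}h(s)&&\text{for }a<s\le t\le D.
\end{align*}
Both fractions tend to $1$ as $L\to\infty$ and do not depend on the needle. We fix $L$ so large that, on almost every needle,
\begin{align}
I(y)&\ge(1-\delta)\min\{y,2\}&&\text{for }0<y\le\max\{2,H(e)\},\label{Ilow}\\
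h(t)&\le2h(e)&&\text{for }a<t\le e.\label{hup}
\end{align}
In particular $h(e)\ge n(1-\delta)$.

\medskip\noindent\emph{Step 2. The deficit of a needle.}
We claim that, for every $t\in\R$,
\begin{equation}\label{slice}
P(E;\{\varphi>t\})\ge\int_{\{e_q>t\}}h_q(e_q)\,d\nu .
\end{equation}
Take $\chi_k$ as in \eqref{approx}. For a.e.\ $q$ we have $\chi_k\to\one_E$ $m_q$-a.e. So there are $s<e<s'$, arbitrarily close to $e$, with $\chi_k(\gamma(s))\to1$ and $\chi_k(\gamma(s'))\to0$. For bounded continuous $\zeta\ge0$ it follows that
\[
\liminf_{k\to\infty}\int\zeta|\nabla\chi_k|\,dm_q\ge\zeta(\gamma(e))h(e).
\]
Integrate in $q$, use Fatou's lemma and \eqref{approx}, and let $\zeta\uparrow\one_{\{\varphi>t\}}$. This proves \eqref{slice}.

Set $\delta_q=h_q(e_q)/n-1+2\delta$. Using $h(e)\ge n(1-\delta)$ and \eqref{slice} with $t<-D$, we get
\begin{equation}\label{dq}
\delta_q\ge\delta,\qquad\int\delta_q\,d\nu\le3\delta .
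\end{equation}
Subtracting \eqref{slice} from $P(E)\le n(1+\delta)$, we also get
\begin{equation}\label{below}
P(E;\{\varphi\le t\})\le n\,\nu(\{e_q\le t\})+2n\delta .
\end{equation}

\medskip\noindent\emph{Step 3. Needles with small deficit.}
Suppose that $\delta_q\le\frac1{10}$. Since $1/\beta\le2$, we have $I(H(e))\le(1+\delta_q)^2\le1+3\delta_q$. By \eqref{Ilow},
\[
1\le H(e)\le1+5\delta_q\le\tfrac32 .
\]
The function $K(y)=I(y)-(1-\delta)y$ is concave and nonnegative on $(0,2]$, and $K(H(e))\le4\delta_q$. For $0<y\le H(e)$, concavity on $[y,2]$ gives $K(H(e))\ge K(y)/4$. Hence
\begin{equation}\label{Itwo}
(1-\delta_q)y\le I(y)\le y+16\delta_q\qquad\text{for }0<y\le H(e).
\end{equation}
Since $m_q(\{\varphi<e\}\setminus E)=H(e)-1$, we also have
\begin{equation}\label{HV}
V_q(t)\le H(t)\le V_q(t)+5\delta_q\qquad\text{for }t\le e .
\end{equation}
Now $e-t=\int_{H(t)}^{H(e)}\frac{dy}{nI(y)^\beta}$ for $a\le t\le e$. Inserting these bounds gives
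\begin{equation}\label{length}
e-a\ge\int_0^1\frac{dy}{n(y+16\delta_q)^\beta}\ge1-(16\delta_q)^{1/n}
\end{equation}
and
\begin{equation}\label{mid}
\bigl|e-t-1+V_q(t)^{1/n}\bigr|\le C\delta_q\qquad\text{whenever }\tfrac14\le V_q(t)\le\tfrac34 .
\end{equation}

\medskip\noindent\emph{Step 4. The needles leave $E$ at nearly the same level.}
Let
\[
V(t)=m(E\cap\{\varphi<t\})=\int V_q(t)\,d\nu .
\]
By Fubini's theorem, $V$ is absolutely continuous and $V'(t)\le\int_{\{a_q<t<e_q\}}h_q(t)\,d\nu$ for a.e.\ $t$. Multiplying $\one_E$ by the Lipschitz function $\min\{1,(t+s-\varphi)_+/s\}$ and letting $s\downarrow0$, we get
\[
P(E\cap\{\varphi<t\})\le P(E;\{\varphi\le t\})+V'(t)\qquad\text{for a.e.\ }t .
\]
Apply \eqref{iso} to $E\cap\{\varphi<t\}$ and use \eqref{below}. For a.e.\ $t$ this yields
\begin{equation}\label{second}
V(t)^\beta\le\int\sigma_q(t)\,d\nu+2\delta,\qquad\text{where}\quad
\sigma_q(t)=\begin{cases}0,&t\le a_q,\\ h_q(t)/n,&a_q<t<e_q,\\ 1,&t\ge e_q.\end{cases}
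\end{equation}

We claim that, whenever $V=V(t)\in[\frac14,\frac34]$,
\begin{equation}\label{tangent}
\sigma_q(t)\le V^\beta+\beta V^{\beta-1}(V_q(t)-V)-c\,(V_q(t)-V)^2+C\delta_q .
\end{equation}
If $\delta_q\le\frac1{10}$, then \eqref{Itwo} and \eqref{HV} give $\sigma_q(t)\le y^\beta$ with $y=V_q(t)+21\delta_q\in[0,4]$. The claim then follows from
\[
y^\beta\le V^\beta+\beta V^{\beta-1}(y-V)-c(y-V)^2\qquad(0\le y\le4).
\]
If $\delta_q>\frac1{10}$, then \eqref{hup} gives $\sigma_q(t)\le2(1+\delta_q)\le22\delta_q$. The first three terms on the right of \eqref{tangent} are bounded, so the claim holds for large $C$.

Integrate \eqref{tangent} in $q$. The linear term vanishes, and \eqref{second} and \eqref{dq} give
\begin{equation}\label{var}
\int(V_q(t)-V(t))^2\,d\nu\le C\delta
\end{equation}
for a.e.\ $t$ with $\frac14<V(t)<\frac34$. By continuity, \eqref{var} holds at a point $t_0$ where $V(t_0)=\frac12$. Add a constant to $\varphi$, and shift the parameters of the needles accordingly, so that $t_0=2^{-1/n}$. Then
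\[
\min\{|e_q-1|,1\}\le C\bigl(|V_q(t_0)-\tfrac12|+\delta_q\bigr).
\]
Indeed, this follows from \eqref{mid} if $\delta_q\le\frac1{10}$ and $|V_q(t_0)-\frac12|\le\frac14$, and it is trivial otherwise. By \eqref{var} and \eqref{dq},
\begin{equation}\label{exit}
\int\min\{|e_q-1|,1\}\,d\nu\le C\delta^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 5. Choice of the center.}
By \eqref{dq}, \eqref{exit} and Markov's inequality, there is a set $Q_0$ of needles with $\nu(Q_0)\ge\frac12$ on which $\delta_q\le12\delta$ and $|e_q-1|\le C\delta^{1/2}$. For $q\in Q_0$ let $x_q=\lim_{t\downarrow a_q}\gamma_q(t)$. These points lie in a bounded set. Since $n\ge2$ and $\delta$ is small, \eqref{length} gives
\begin{equation}\label{start}
\varphi(x_q)=a_q\le\varepsilon:=C\delta^{1/n}\le\tfrac14,\qquad e_q-a_q\ge\tfrac12 .
\end{equation}
By \eqref{Itwo}, $(H^{1/n})'\ge\frac12$ on $(a_q,e_q)$. Thus \eqref{HV} gives
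\[
m_q\bigl(E\cap B_{x_q}(\tfrac18)\bigr)\ge V_q(a_q+\tfrac18)\ge16^{-n}-60\delta\ge\tfrac12\,16^{-n}.
\]
Let $\{z_i\}$ be a maximal $\frac18$-separated subset of $\{x_q:q\in Q_0\}$. The balls $B_{z_i}(\frac14)$ cover all the balls $B_{x_q}(\frac18)$, $q\in Q_0$. Integrating over $Q_0$, we get
\begin{equation}\label{mass}
\sum_im\bigl(E\cap B_{z_i}(\tfrac14)\bigr)\ge\tfrac14\,16^{-n}.
\end{equation}
By Bishop--Gromov, each point of $M$ lies in at most $C$ of the balls $B_{z_i}(\frac12)$. By \eqref{start}, these balls lie in $\{\varphi\le\frac34\}$. So \eqref{rel}, \eqref{below} and \eqref{exit} imply
\[
\sum_i\min\bigl\{m(B_{z_i}(\tfrac14)\cap E),\,m(B_{z_i}(\tfrac14)\setminus E)\bigr\}\le CP(E;\{\varphi\le\tfrac34\})\le C\delta^{1/2}.
\]
For small $\delta$, \eqref{mass} shows that the minimum cannot be the first entry for every $i$. Hence some $z=z_i$ satisfies
\[
m(B_z(\tfrac14)\setminus E)\le C\delta^{1/2}.
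\]
Finally, $B_z(s)\subset\{\varphi\le s+\varepsilon\}$ by \eqref{start}. Using \eqref{below} and \eqref{exit} once more,
\[
\int_0^1P(E;B_z(s))\,ds\le n\int\min\{(1+\varepsilon-e_q)_+,1\}\,d\nu+2n\delta\le C\delta^{1/n}.
\]
Lemma \ref{lem:grow} gives $m(B_z(1)\setminus E)\le C\delta^{1/n}$, and \eqref{oneside} completes the proof.
\end{proof}

\section{Optimality of the exponent}\label{sec:sharp}

The examples are large truncations of a cone whose tip has been rounded off asymmetrically. In this section constants may depend on the manifold.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $a=\theta^{1/(n-1)}\in(0,1)$. Choose $\ell>0$ and a smooth concave function $\psi$ on $[0,\infty)$ with $\psi(t)=t$ near $0$ and $\psi(t)=a(t+\ell)$ for $t\ge1$. Consider the metric $g_1=dt^2+\psi(t)^2g_{\mathbb S^{n-1}}$ on $\R^n$, with pole $o$. Its sectional curvature is nonnegative, and it is positive where $\psi''<0$. Let
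\[
g=(1+w)g_1,
\]
where $w\ge0$, $w\not\equiv0$, is smooth and supported in a small ball inside $\{\psi''<0\}$. If $w$ is small in $C^2$, then $g$ has nonnegative sectional curvature.

Put $r=t+\ell$ and $r_0=1+\ell$, and use coordinates $(r,\xi)$ with $\xi\in\mathbb S^{n-1}$. On $\{r\ge r_0\}$, $g$ is the cone metric $dr^2+a^2r^2g_{\mathbb S^{n-1}}$, so $\operatorname{AVR}(g)=\theta$. Let $\Omega_S=\{r<S\}$.

\medskip\noindent\emph{Proof of (ii) and (iii).}
We have $R^n=S^n+O(1)$ and $\Per(\Omega_S)=n\theta\omega_nS^{n-1}$, which gives the bound for the perimeter. Let $\zeta$ be a smooth radial function on the closed Euclidean unit ball $\mathbb B$, vanishing on the boundary. Put $\zeta_S=\zeta(\max\{r,r_0\}/S)$. Then
\[
\int_{\Omega_S}|\nabla\zeta_S|^2\le\theta S^{n-2}\int_{\mathbb B}|\nabla\zeta|^2,\qquad
\int_{\Omega_S}\zeta_S^k=\theta S^n\int_{\mathbb B}\zeta^k+O(1)\quad(k=1,2).
\]
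Recall that $\lambda_1=\inf\int|\nabla\phi|^2/\int\phi^2$ and $T=\sup(\int\phi)^2/\int|\nabla\phi|^2$, over nonzero $\phi\in H^1_0$. Taking for $\zeta$ the first eigenfunction and the torsion function of $\mathbb B$ gives the other two bounds in (ii). For $f\equiv1$, Lemma \ref{lem:mono} and (ii) give
\[
\omega_n|x|^n\bigl(v(x)-u^\sharp(x)\bigr)\le\int_{\Omega_S^\sharp}(v-u^\sharp)=T(\Omega_S^\sharp)-\theta^{-1}T(\Omega_S)\le CR^{n+2}S^{-n},
\]
which is (iii).

\medskip\noindent\emph{Proof of (i).}
If (i) fails, there are $S_i\to\infty$ and balls $B_i=B_{x_i}(s_i)$ with
\begin{equation}\label{contra}
|\Omega_{S_i}\triangle B_i|=o(S_i^{n-1}).
\end{equation}
We first show that the centers are bounded. On $\{r\ge r_0\}$, the distance $d$ differs by a bounded amount from the cone distance $d_0$, given by
\[
d_0\bigl((r,\xi),(r',\xi')\bigr)^2=r^2+(r')^2-2rr'\cos\bigl(a\angle(\xi,\xi')\bigr).
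\]
Suppose that $x_i=(r_i,\xi_i)$ with $r_i\ge r_0$. For large $i$, \eqref{contra} provides a point $y_i\in B_i$ with $S_i-1<r(y_i)<S_i$ at an angle greater than $2\pi/3$ from $\xi_i$. It also provides a point $z_i\notin B_i$ with $S_i<r(z_i)<S_i+1$ at an angle less than $\pi/3$ from $\xi_i$. Then
\[
0<d(x_i,z_i)-d(x_i,y_i)\le C-c\,\frac{r_iS_i}{r_i+S_i},
\]
so the $r_i$ are bounded. It follows that $|d(x_i,\cdot)-r|\le C$, and then \eqref{contra} shows that $S_i-s_i$ is bounded. Passing to a subsequence, assume that $x_i\to x$ and $S_i-s_i\to c_0$.

The function $r-d(x,(r,\xi))$ is bounded and nondecreasing for $r\ge r_0$. Call its limit $b(\xi)$. For fixed $\tau$ and $\xi$,
\[
d\bigl(x_i,(S_i+\tau,\xi)\bigr)-s_i\to\tau+c_0-b(\xi).
\]
If $\tau$ lies strictly between $0$ and $b(\xi)-c_0$, then $(S_i+\tau,\xi)\in\Omega_{S_i}\triangle B_i$ for large $i$. Fatou's lemma and \eqref{contra} therefore give $b=c_0$ a.e. By monotonicity and continuity, $d(x,\cdot)\ge r-c_0$ on $\{r\ge r_0\}$.

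Fix $r_*>\max\{r_0,r(x)\}$ and $\xi$ with $b(\xi)=c_0$. For $r>r_*$, let $(r_*,\xi_r)$ be the last point at which a minimizing geodesic from $x$ to $(r,\xi)$ meets the level $r_*$. The rest of this geodesic lies in the conical region, so its length is at least $r-r_*\cos(a\angle(\xi_r,\xi))$. Hence
\[
\bigl[d(x,(r_*,\xi_r))-r_*+c_0\bigr]+r_*\bigl[1-\cos(a\angle(\xi_r,\xi))\bigr]\le d(x,(r,\xi))-r+c_0 .
\]
Both brackets are nonnegative, and the right side tends to $0$ as $r\to\infty$. Thus $\xi_r\to\xi$ and $d(x,(r_*,\xi))=r_*-c_0$. By continuity,
\begin{equation}\label{dist}
d(x,\cdot)=r-c_0\qquad\text{outside a compact set.}
\end{equation}

Take two different meridians from $o$ that miss the support of $w$. Each extends to a $g$-geodesic $\gamma:\R\to M$ with $\gamma(\ell)=o$ and $\gamma(r)=(r,\xi)$ for $r>\ell$. By \eqref{dist}, a minimizing segment from $x$ to a far point of the meridian, followed by the rest of the meridian, is a ray. So $x=\gamma(c_0)$ and $\gamma|_{[c_0,\infty)}$ is a ray. We cannot have $c_0>\ell$, since the two meridians meet only at $o$. We cannot have $c_0<\ell$, since two different rays from $x$ do not meet again. Therefore $x=o$ and $d(o,\cdot)=t$ outside a compact set.

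Now let $y$ be a far point on a meridian that meets $\{w>0\}$. This meridian is the only $g_1$-minimizing curve from $o$ to $y$, and its $g$-length exceeds $t(y)$. Since $g\ge g_1$, every curve from $o$ to $y$ has $g$-length greater than $t(y)$. The distance is attained, so $d(o,y)>t(y)$. This contradiction proves (i).

By (i) and Remark \ref{rem:asym}, $\A(\Omega_S)\ge c/(4S)$. Letting $S\to\infty$ in (ii) and (iii) proves the final assertions of the theorem.
\end{proof}

\end{document}
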